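\documentclass[oneside,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HF}{\mathit{HF}}

\title{Zero-surgery does not characterise fibered strongly quasipositive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every genus $g\geq 3$ we construct two distinct hyperbolic, fibered, strongly quasipositive knots with the same $0$-surgery, and even the same $0$-trace. This disproves a conjecture of Kegel and Spreer. More generally, for every $N\geq 2$ some $3$-manifold is the $0$-surgery on exactly $N$ fibered strongly quasipositive knots. We also answer a question of Baldwin and Sivek, by showing that the $0$-trace does not detect every fibered knot whose knot Floer homology has rank one in the next-to-top Alexander grading.
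\end{abstract}

\maketitle

\section{Introduction}

Write $S^3_r(K)$ for the result of $r$-surgery on a knot $K\subset S^3$. The slope $r$ is \emph{characterising} for $K$ when no other knot has the same oriented $r$-surgery. We are concerned with $r=0$, in which case another knot with the same surgery is called a \emph{friend} of $K$. Two distinct knots are certainly friends if they have the same \emph{trace} $X_0(K)$, the $4$-manifold built from $B^4$ and a $0$-framed $2$-handle along the knot.

The unknot, the trefoils and the figure-eight knot have no friends by work of Gabai \cite{Gab87}. Baldwin--Sivek \cite{BS24} proved the same for an infinite family of genus one knots, and Merz--Santoro \cite{MS26} did so for all untwisted and most twisted Whitehead doubles. In the opposite direction, the first friends were found by Brakes \cite{Bra80}, a knot can have infinitely many of them \cite{Oso06}, and a friend of the Conway knot was the key to showing that it is not slice \cite{Pic20}.

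Kegel--Spreer \cite{KS26} searched for friends by computer, and found one for $1867$ of the $2977$ prime knots with at most $12$ crossings. Their search did not succeed on any of the $42$ knots in this range, or of the $739$ census knots, that are fibered and, up to mirroring, strongly quasipositive. This led them to the following statement \cite[Conjecture~1.3]{KS26}.

\begin{conj}[Kegel--Spreer]\label{conj}
A fibered knot that is strongly quasipositive, or strongly quasinegative, has no friends.
\end{conj}

Our main result is that Conjecture~\ref{conj} is false, already for hyperbolic knots.

\begin{thm}\label{thm: main}
For every $g\geq 3$ there are two hyperbolic, fibered, strongly quasipositive knots of genus $g$ that are distinct, even up to mirroring, and have diffeomorphic traces.
\end{thm}

The genus three pair is explicit: both monodromies are the product of six right-handed Dehn twists along the curves of Lemma~\ref{lem: block}. We obtain Theorem~\ref{thm: main} as a case of a more precise result, in which all the fibered strongly quasipositive friends are determined. A monodromy is called \emph{veering} if it or its inverse is right-veering. This is the case for all the knots in Conjecture~\ref{conj}, by \cite{Hed10, HKM07}.

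\begin{thm}\label{thm: main gen}
Let $N\geq 2$. For every sufficiently large $g$, and for every $g\geq 3$ if $N=2$, there are hyperbolic, fibered, strongly quasipositive knots $K_1,\dots,K_N$ of genus $g$ such that:
\begin{enumerate}
\item they are pairwise distinct, even up to mirroring;
\item their traces are all diffeomorphic;
\item every fibered knot with veering monodromy and with the same $0$-surgery as $K_1$ is isotopic to one of them.
\end{enumerate}
In particular, $S^3_0(K_1)$ is the $0$-surgery on exactly $N$ fibered strongly quasipositive knots.
\end{thm}

\begin{remark}
Knots are unoriented, and diffeomorphisms between oriented manifolds preserve the orientation. A right-handed Dehn twist corresponds to a positive Hopf band. Floer homology has coefficients in $\F=\Z/2\Z$.
\end{remark}

The closest earlier work is that of Baldwin--Sivek \cite{BS25}. They call a fibered knot of genus $g\geq 1$ \emph{ffpf}, for ``fibered and fixed-point-free'', if $\dim\HFK(K,g-1)=1$. They prove that two ffpf knots cannot be friends, by recovering such a knot from a fixed point of its capped monodromy, and they deduce that the trace detects every L-space knot. Part (3) of Theorem~\ref{thm: main gen} is proved by their method. The knots of Theorem~\ref{thm: main} have $\dim\HFK(K,g-1)=2$ (see Lemma~\ref{lem: rank}), so the hypothesis of their theorem cannot be relaxed to rank at most two.

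Baldwin--Sivek also ask whether every ffpf knot is detected by its trace \cite[Question~1.8]{BS25}. Our genus three pair leads to a negative answer.

\begin{thm}\label{thm: ffpf}
For every $g\geq 4$ there is an ffpf knot of genus $g$ whose trace is diffeomorphic to the trace of a composite knot that is not ffpf.
\end{thm}

We do not know whether Conjecture~\ref{conj} also fails in genus two, nor whether the knots of Theorem~\ref{thm: main gen} have further friends with non-veering monodromy. None of our examples is an L-space knot, so they do not decide whether zero is characterising for all L-space knots \cite[Question~1.7]{BS25}.

\subsection*{Overview of the proof.}
We borrow the language of dual arcs from Merz--Santoro \cite{MS26}. They cut the $0$-surgery along a capped Seifert surface, and record a potential friend by the \emph{dual arc} that remains of its dual curve. The requirement that the friend lie in $S^3$ becomes a condition on a band, and for Whitehead doubles they show that this condition determines the arc. In this language, our construction produces several arcs.

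For a fibered knot the cut manifold is a product $S\times I$, and we only consider dual arcs of the form $\{p\}\times I$. If the monodromy is a product of $2g$ Dehn twists, there is a simple condition on $p$ under which the page can be reduced to a disc by removing Hopf bands. All the points satisfying it give knots in $S^3$ with the same trace. We then find curves for which the condition holds in every complementary region. We take them in the form required by Thurston's construction of pseudo-Anosov maps \cite{Thu88}, so that the regions correspond exactly to the fixed points of the capped monodromy. Regions with different numbers of corners give different knots.

Capped monodromies of fibered friends were studied earlier by Abe--Tagami \cite{AT16}, and the relation between Thurston's construction and Hopf plumbings appears in \cite{Lei04}. The passage from Theorem~\ref{thm: main} to Theorem~\ref{thm: ffpf} is a fibered version of the familiar exchange of a connected sum for a satellite with dualisable pattern \cite{Bra80, MP18}.

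\subsection*{Structure of the paper.}
Section~\ref{sec: lemmas} contains the criterion for a dual arc to come from a knot in $S^3$, together with the facts we need on veering monodromies. The curves are constructed in Section~\ref{sec: systems}. Theorems~\ref{thm: main} and~\ref{thm: main gen} are proved in Section~\ref{sec: main}, and Theorem~\ref{thm: ffpf} in Section~\ref{sec: ffpf}. Floer homology is used only in this last section.

\section{Some preliminary lemmas on dual arcs}\label{sec: lemmas}

Throughout the paper, $S$ is a closed, connected, oriented surface of genus $g\geq 1$, and $\tau_c$ is the right-handed Dehn twist along a simple closed curve $c$. We write $M_h$ for the mapping torus of a homeomorphism $h$ of $S$.

Let $\cC$ be a collection of $2g$ simple closed curves in general position in $S$. A \emph{word} on $\cC$ is a product $h$ of twists $\tau_c^{\pm1}$, in any order, in which each $c\in\cC$ appears exactly once. Given a point $p$ lying on none of the curves, let $\Sigma_p$ be the complement of a small open disc $D_p$ around $p$, and let $h_p$ be the same product of twists, performed in $\Sigma_p$. The exterior of the binding of the open book $(\Sigma_p,h_p)$ is the exterior of the closed orbit through $p$ in $M_h$. When $M_h$ is cut along a fiber, this orbit becomes the dual arc $\{p\}\times I\subset S\times I$. We look for points $p$ such that $(\Sigma_p,h_p)$ is an open book for $S^3$.

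\begin{defn}\label{defn: admissible}
For $\cD\subset\cC$, let $U(\cD)$ be the component of $S\setminus\bigcup\cD$ that contains $p$. A curve $c\in\cD$ is \emph{exposed} in $\cD$ if, at some point of $c$ lying on no other curve, $U(\cD)$ is on both sides of $c$. The point $p$ is \emph{admissible} if the curves of $\cC$ can be ordered $c_1,\dots,c_{2g}$ so that each $c_i$ is exposed in $\{c_i,\dots,c_{2g}\}$.
\end{defn}

In other words, we want to delete the curves one at a time, deleting only exposed curves.

\begin{remark}\label{rem: connected}
If $S\setminus\bigcup\cD$ is connected, then the same holds for every subcollection of $\cD$. In this case the curves of $\cD$ can be deleted in any order.
\end{remark}

\begin{lem}\label{lem: deplumb}
Let $p$ be admissible and let $h$ be a word on $\cC$. Then $(\Sigma_p,h_p)$ is obtained from the trivial open book on the disc by $2g$ stabilisations, whose signs are the exponents of $h$. In particular, its binding is a fibered knot $K_p\subset S^3$ of genus $g$. If all the exponents are $+1$, then $K_p$ is strongly quasipositive.
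\end{lem}

\begin{proof}
Order the curves as in Definition~\ref{defn: admissible}. We construct compact connected surfaces
\[
\Sigma_p=F_0\supset F_1\supset\dots\supset F_{2g}
\]
such that $S\setminus F_i$ is connected and the curves $c_{i+1},\dots,c_{2g}$ lie in the interior of $F_i$.

Suppose that $F_{i-1}$ has been constructed, and set $U=U(\{c_i,\dots,c_{2g}\})$. Since $c_i$ is exposed, it is crossed by a short arc with both ends in $U$. Join each end to $p$ by a path in $U$, and stop the path when it first reaches $\partial F_{i-1}$. We can take the two paths to be embedded and disjoint: if the second runs into the first, we let it continue parallel to the first. This produces a properly embedded arc $\alpha_i\subset F_{i-1}$ that meets $c_i$ transversely in one point and misses $c_{i+1},\dots,c_{2g}$.

Let $F_i$ be the complement in $F_{i-1}$ of a thin open neighbourhood of $\alpha_i$. It is connected because $\alpha_i$ meets a closed curve once. The set $S\setminus F_i$ is connected because it is the union of $S\setminus F_{i-1}$ and a band attached to it. This completes the construction. Since $\chi(F_i)=1-2g+i$, the surface $F_{2g}$ is a disc.

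Let $h_i$ be the word obtained from $h$ by erasing the twists along $c_1,\dots,c_i$, regarded as a homeomorphism of $F_i$. We can write $h_{i-1}=u\,\tau_{c_i}^{\varepsilon}\,v$ and $h_i=uv$, with $u$ and $v$ supported in $F_i$. The surface $F_{i-1}$ is obtained from $F_i$ by attaching a $1$-handle over which $c_i$ runs once. Hence $(F_{i-1},\tau_{c_i}^{\varepsilon}vu)$ is a stabilisation of $(F_i,vu)$ of sign $\varepsilon$. These two open books are conjugate to $(F_{i-1},h_{i-1})$ and $(F_i,h_i)$ respectively, which proves the first claim.

A stabilisation does not change the ambient manifold, and changes the page by plumbing a Hopf band of the same sign. Plumbings of positive Hopf bands are quasipositive surfaces \cite{Rud98}, so the remaining claims follow.
\end{proof}

\begin{prop}\label{prop: trace}
Let $h$ be a word on $\cC$. The traces $X_0(K_p)$, where $p$ ranges over the admissible points, are all diffeomorphic, and their boundary is $M_h$.
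\end{prop}

\begin{proof}
Given a product $w$ of Dehn twists on a compact surface $F$, let $W(F,w)$ be the associated achiral Lefschetz fibration over the disc \cite[Sections~8.2 and~8.4]{GS99}. It is obtained from $F\times D^2$ by attaching a $2$-handle for each letter $\tau_c^{\varepsilon}$ of $w$. The handle is attached along a copy of $c$ in a fiber over $\partial D^2$, with framing $-\varepsilon$ relative to the fiber, and these fibers are arranged in the order of the letters. The boundary of $W(F,w)$ is the open book $(F,w)$ if $\partial F\neq\emptyset$, and the mapping torus of $w$ otherwise.

We use the notation of the previous proof. The manifold $W(F_{i-1},h_{i-1})$ is obtained from $W(F_i,h_i)$ by attaching a $1$-handle with co-core $\alpha_i\times D^2$, followed by the $2$-handle along $c_i$. These handles cancel, because $c_i$ meets $\alpha_i$ once. Therefore $W(\Sigma_p,h_p)\cong F_{2g}\times D^2\cong B^4$.

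Now $W(S,h)$ is the union of $W(\Sigma_p,h_p)$ and $\overline{D_p}\times D^2$. The latter is a $2$-handle attached along the binding $K_p$ with the framing of the page, which is the $0$-framing. Hence $X_0(K_p)\cong W(S,h)$, and the right-hand side does not involve $p$.
\end{proof}

We next recall what we need about right-veering maps and fractional Dehn twist coefficients, referring to \cite{HKM07} for the definitions. Suppose that $h$ fixes the boundary of a surface pointwise, and let $c_B(h)$ be its fractional Dehn twist coefficient at a boundary component $B$. This number is read off from the piece of the Nielsen--Thurston form of $h$ adjacent to $B$, together with the twisting between this piece and $B$. If the piece is pseudo-Anosov, then $c_B(h)$ is an integer only when the prongs at $B$ are not rotated.

\begin{thm}[{\cite{HKM07}, \cite[Corollary~2.6]{KR13}}]\label{thm: veering}
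A product of right-handed Dehn twists is right-veering. If $h$ is right-veering at $B$, then $c_B(h)\geq 0$. If $c_B(h)>0$, then $h$ is right-veering at $B$.
\end{thm}

The following proposition restricts the dual arcs of veering knots. The argument is due to Baldwin--Sivek \cite[Section~2]{BS25}.

\begin{prop}\label{prop: fixed point}
Let $\varphi$ be a pseudo-Anosov homeomorphism of $S$, and let $K\subset S^3$ be a fibered knot with veering monodromy such that $S^3_0(K)\cong M_\varphi$. Then the exterior of $K$ is diffeomorphic to the exterior in $M_\varphi$ of the closed orbit through a fixed point of $\varphi$.
\end{prop}

\begin{proof}
Since $b_1(M_\varphi)=1$, the fibration of $M_\varphi$ is unique up to isotopy and reversal of the base. So we can orient $K$ in such a way that its monodromy $h\colon\Sigma\to\Sigma$ caps off to a mapping class conjugate to that of $\varphi$. An essential curve in $\Sigma$ that is not parallel to $\partial\Sigma$ remains essential after capping. It follows that $h$ is neither reducible nor periodic, and so it is freely isotopic to a pseudo-Anosov map.

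As $h$ is veering, the invariant foliations of this map have at least two prongs at $\partial\Sigma$; see \cite[Theorem~2.4]{BS25} and its proof. Collapsing $\partial\Sigma$ to a point $x$ therefore gives a pseudo-Anosov homeomorphism $\psi$ of the closed surface, and $\psi(x)=x$. Isotopic pseudo-Anosov homeomorphisms are conjugate by a homeomorphism isotopic to the identity \cite[Expos\'e~12]{FLP12}. Hence there is an orientation-preserving homeomorphism conjugating $\psi$ to $\varphi$. It sends $x$ to a fixed point of $\varphi$, and the conclusion follows.
\end{proof}

\section{Plumbings of systems of curves}\label{sec: systems}

The goal of this section is to construct collections of curves for which every complementary region is admissible, and for which we can list the fixed points of a suitable word.

\begin{defn}
A \emph{system} on $S$ is a finite collection $\cC=\cA\sqcup\cB$ of simple closed curves such that:
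\begin{itemize}
\item curves in the same family, $\cA$ or $\cB$, are disjoint;
\item each curve of $\cA$ meets each curve of $\cB$ transversely and in at most one point;
\item each component of $S\setminus\bigcup\cC$ is an open disc with at least four corners.
\end{itemize}
The system is \emph{admissible} if it consists of $2g$ curves and every point of $S\setminus\bigcup\cC$ is admissible.
\end{defn}

The union of a system is a connected four-valent graph, and we speak of its \emph{crossings}, \emph{edges} and \emph{faces}. We write $|f|$ for the number of corners of a face $f$, counted with multiplicity. It is even, since the sides of $f$ alternate between $\cA$ and $\cB$. Let $Q$ be the matrix of the numbers $|a\cap b|$, for $a\in\cA$ and $b\in\cB$, and let $\nu(\cC)$ be the largest eigenvalue of $QQ^T$. Finally, let $\tau_\cA$ and $\tau_\cB$ be the products of the right-handed Dehn twists along the two families.

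We recall Thurston's construction. The cell decomposition of $S$ dual to $\bigcup\cC$ has a quadrilateral for each crossing and a vertex $v_f$ for each face $f$.

\begin{thm}[{\cite[Section~6]{Thu88}; see also \cite[Section~14.1]{FM12}}]\label{thm: thurston}
There is a singular flat structure on $S$ in which the quadrilaterals are rectangles, the rectangles along each curve of $\cA$ form a horizontal cylinder, and those along each curve of $\cB$ form a vertical cylinder. Relative to the vertices, $\tau_\cA$ and $\tau_\cB$ are isotopic to affine homeomorphisms that shear each horizontal, respectively vertical, cylinder by one full twist and fix its boundary pointwise. Writing $\nu=\nu(\cC)$, their derivatives are
\[
\begin{pmatrix}1&\sqrt{\nu}\\0&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&0\\-\sqrt{\nu}&1\end{pmatrix}.
\]
If $\nu>4$, then the product $\varphi=\tau_\cA\tau_\cB$ of these affine maps is pseudo-Anosov, and its invariant foliations are parallel to the eigenvectors of its derivative.
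\end{thm}

From now on $\tau_\cA$, $\tau_\cB$ and $\varphi$ denote these affine representatives.

\begin{lem}\label{lem: fixed}
Let $\cC$ be a system with $\nu(\cC)>4$. The fixed points of $\varphi$ are exactly the vertices $v_f$. Each invariant foliation has $|f|/2$ prongs at $v_f$, and $\varphi$ preserves none of them.
\end{lem}

\begin{proof}
The vertices are fixed by both $\tau_\cA$ and $\tau_\cB$. Conversely, let $x$ be fixed by $\varphi$ and set $y=\tau_\cB(x)$, so that $\tau_\cA(y)=x$. Suppose that $y\neq x$. Then $x$ and $y$ lie on the same vertical circle in the open cylinder of some $b\in\cB$. They also lie on the same horizontal circle in the open cylinder of some $a\in\cA$. This is impossible, since these circles have $|a\cap b|\leq 1$ points in common. So $y=x$, and $x$ is fixed by both twists. A twist has no fixed points in its open cylinders, and the only points outside all open cylinders are the vertices.

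The cone angle at $v_f$ is $|f|\pi/2$, which gives the number of prongs. The map $\tau_\cA$ fixes the horizontal directions at $v_f$, which are spaced by the angle $\pi$, and it turns every direction clockwise by an angle in $[0,\pi)$. The same is true of $\tau_\cB$, with the vertical directions in place of the horizontal ones. Thus $\varphi$ turns every direction clockwise by an angle in $[0,2\pi)$. The product of the two matrices in Theorem~\ref{thm: thurston} has trace $2-\nu<-2$, so its eigenvalues are negative and a prong must be turned by an odd multiple of $\pi$. Hence it is turned by exactly $\pi$. The cone angle is at least $2\pi$, so no prong is preserved.
\end{proof}

We now give the basic example. A system is determined by a regular neighbourhood of its union, since $S$ is recovered by capping the boundary with discs. We describe this neighbourhood by numbering the crossings, calling the four half-edges at each crossing $E,N,W,S$ in anticlockwise order, and listing the pairs of half-edges that form an edge. Let $\cC_0$ be given by six crossings and the following twelve edges:
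\[
\begin{array}{ll@{\qquad\quad}ll}
a_1\colon & \{1E,4W\},\ \{4E,1W\} & b_1\colon & \{1N,2S\},\ \{2N,1S\}\\[2pt]
a_2\colon & \{2E,5W\},\ \{5E,3W\},\ \{3E,2W\} & b_2\colon & \{4N,6S\},\ \{6N,3N\},\ \{3S,4S\}\\[2pt]
a_3\colon & \{6E,6W\} & b_3\colon & \{5N,5S\}
\end{array}
\]
We take $\cA=\{a_1,a_2,a_3\}$ and $\cB=\{b_1,b_2,b_3\}$. Thus $a_1,b_1,a_2,b_3$ form a chain, the curve $b_2$ crosses $a_1$ and $a_2$, and $a_3$ crosses only $b_2$.

\begin{lem}\label{lem: block}
The collection $\cC_0$ is an admissible system on the surface of genus three. It has two faces, with $14$ and $10$ corners, and $\nu(\cC_0)>4$. Each of the two faces lies on both sides of some edge of $b_2$, and the complement of $\cC_0\setminus\{b_2\}$ is connected.
\end{lem}

\begin{proof}
To trace the boundary of a face, we leave a crossing along a half-edge, arrive at the half-edge paired with it, and leave again along the next half-edge in anticlockwise order. Listing the half-edges along which we leave, we find two cycles:
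\begin{align*}
f_+&=(1E,\,4S,\,3E,\,2S,\,1W,\,4N,\,6E,\,6S,\,4W,\,1N,\,2E,\,5S,\,5W,\,2N),\\
f_-&=(1S,\,2W,\,3N,\,6W,\,6N,\,3W,\,5N,\,5E,\,3S,\,4E).
\end{align*}
So $|f_+|=14$ and $|f_-|=10$. The closed surface has Euler characteristic $6-12+2=-4$, and hence genus three. The intersection matrix is
\[
Q=\begin{pmatrix}1&1&0\\1&1&1\\0&1&0\end{pmatrix},
\]
so $\cC_0$ is a system. For $x=(1,1,0)^T$ we have $\|Q^Tx\|^2/\|x\|^2=9/2$, and therefore $\nu(\cC_0)>4$.

The faces on the two sides of an edge are those whose cycles contain its two half-edges. The edge $\{4N,6S\}$ of $b_2$ has $f_+$ on both sides, and the edge $\{6N,3N\}$ has $f_-$ on both sides. Thus $b_2$ is exposed in $\cC_0$ wherever $p$ lies. The third edge $\{3S,4S\}$ of $b_2$ has $f_-$ on one side and $f_+$ on the other. So the complement becomes connected when $b_2$ is deleted, and every point is admissible by Remark~\ref{rem: connected}.
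\end{proof}

We will also use the system $\mathcal{T}$ formed by two curves meeting once on the torus. It has a single face, with four corners, and it is admissible by Remark~\ref{rem: connected}.

Larger systems are obtained as follows. Let $\cC$ and $\cC'$ be admissible systems, and let $f$ and $f'$ be faces of them. Some curve is exposed at the first step of Definition~\ref{defn: admissible}, so there is an edge $e$ with $f$ on both sides. Likewise there is an edge $e'$ with $f'$ on both sides. Exchanging the names of the two families of $\cC'$ if necessary, we can assume that $e$ and $e'$ belong to different families. Take regular neighbourhoods of $\bigcup\cC$ and $\bigcup\cC'$, and identify a square in the band around $e$ with a square in the band around $e'$, preserving orientations, so that $e$ and $e'$ cross at its centre. After capping the boundary with discs we obtain a collection of curves on a closed surface. We call it a \emph{plumbing of $\cC$ and $\cC'$ along $f$ and $f'$}.

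\begin{lem}\label{lem: plumbing}
A plumbing of two admissible systems $\cC$ and $\cC'$ along $f$ and $f'$ is an admissible system. Its genus is the sum of the two genera, and its value of $\nu$ is at least $\nu(\cC)$. Its faces are those of $\cC$ and $\cC'$ other than $f$ and $f'$, together with one new face, which has $|f|+|f'|+4$ corners.
\end{lem}

\begin{proof}
Draw the common square with $e$ horizontal and $e'$ vertical, and name its corners NE, NW, SW, SE. Orient the boundaries of the two neighbourhoods in the usual way. The boundary circle corresponding to $f$ contains the top side of the square, running from NE to NW, and the bottom side, running from SW to SE. The rest of this circle therefore consists of an arc from NW to SW and an arc from SE to NE. In the same way, the circle corresponding to $f'$ contains the left and right sides of the square, and the rest of it consists of an arc from SW to SE and an arc from NE to NW. In the plumbing these four arcs join up to form a single circle, with four new corners. The other boundary circles are unchanged. This gives the list of faces.

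We have added one crossing and two edges, and lost one face. So the Euler characteristic is the sum of the original ones minus two, and the genera add. In particular, the number of curves is twice the genus. The new crossing is the only intersection between $\cC$ and $\cC'$, so we have a system. Its matrix $Q$ contains that of $\cC$ as a submatrix, and $\nu$ is the square of the operator norm of $Q$. This gives the inequality for $\nu$.

It remains to check admissibility. After some curves of a system have been deleted, say that a face is \emph{reached} if it can be joined to the face of $p$ by crossing only edges of deleted curves. A remaining curve is exposed exactly when it has an edge with reached faces on both sides. Hence admissibility depends only on which faces lie on the two sides of each edge. In the plumbing, the edges $e$ and $e'$ are subdivided, and all edges have the same faces on their sides as before, provided that $f$ and $f'$ are both identified with the new face.

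Let $p$ lie in a face coming from $\cC$, possibly the new one. We can delete all the curves of $\cC$, in an order that works for the corresponding face of $\cC$. At this point all the faces coming from $\cC$ have been reached, including the new face. We can then delete the curves of $\cC'$, in an order that works for $f'$. The argument for the faces coming from $\cC'$ is symmetric.
\end{proof}

\section{Proof of the main theorem}\label{sec: main}

Let $\cC$ be an admissible system on $S$. The product $\tau_\cA\tau_\cB$ is a word on $\cC$. For each face $f$, we denote by $K_f\subset S^3$ the knot that Lemma~\ref{lem: deplumb} associates to this word and to the point $v_f\in f$.

\begin{prop}\label{prop: knots}
Let $\cC$ be an admissible system of genus $g$ with $\nu(\cC)>4$.
\begin{enumerate}
\item The knots $K_f$ are hyperbolic, fibered and strongly quasipositive, they have genus $g$, and their traces are all diffeomorphic.
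\item If $|f|\neq|f'|$, then $K_f$ is isotopic neither to $K_{f'}$ nor to its mirror.
\item Every fibered knot with veering monodromy and with the same $0$-surgery as the knots $K_f$ is isotopic to one of them.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm: thurston}, the monodromy of $K_f$ is represented by the restriction of the pseudo-Anosov map $\varphi$ to $S\setminus\{v_f\}$. Hence $K_f$ is hyperbolic \cite{Thu98}. The rest of (1) follows from Lemma~\ref{lem: deplumb} and Proposition~\ref{prop: trace}.

The exterior of a fibered knot has a unique fibration up to isotopy and reversal of the base. So a homeomorphism between the exteriors of $K_f$ and $K_{f'}$, whether or not it preserves orientations, conjugates the monodromy of one knot to that of the other or to its inverse, up to isotopy. The pseudo-Anosov representatives then have the same number of prongs at the puncture. By Lemma~\ref{lem: fixed}, this means that $|f|=|f'|$, which proves (2).

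Finally, let $K$ be as in (3), so that $S^3_0(K)\cong M_\varphi$. By Proposition~\ref{prop: fixed point} and Lemma~\ref{lem: fixed}, the exterior of $K$ is diffeomorphic to the exterior of the orbit through some vertex $v_f$. This is the exterior of $K_f$, and so $K$ is isotopic to $K_f$ by the theorem of Gordon--Luecke \cite{GL89}.
\end{proof}

All that is left is to choose the system.

\begin{proof}[Proof of Theorems~\ref{thm: main} and~\ref{thm: main gen}]
By Proposition~\ref{prop: knots}, it is enough to find an admissible system of genus $g$, with $\nu>4$, that has exactly $N$ faces, no two of which have the same number of corners.

Let $N=2$. For $g=3$ we take $\cC_0$, whose faces have $14$ and $10$ corners. By Lemma~\ref{lem: plumbing}, plumbing with $\mathcal{T}$ along a face increases the genus by one, adds eight corners to that face, and leaves the other faces unchanged. Doing this $g-3$ times along the larger face gives the required system for every $g\geq 3$. This proves Theorem~\ref{thm: main}, and Theorem~\ref{thm: main gen} for $N=2$.

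For general $N$, start with $\cC_0$ and plumb on $N-2$ further copies of $\cC_0$, one after the other, along any faces. Each plumbing adds three to the genus and one to the number of faces. We obtain an admissible system of genus $3(N-1)$, with $\nu>4$ and with $N$ faces. Number them so that $|f_0|\leq\dots\leq|f_{N-1}|$, and plumb $j$ copies of $\mathcal{T}$ along $f_j$, for each $j$. The numbers of corners become $|f_j|+8j$, which are strictly increasing in $j$, and the genus becomes $(N-1)(N+6)/2$. Every larger genus is obtained by plumbing more copies of $\mathcal{T}$ along the largest face.
\end{proof}

\begin{remark}
The genus three knots $K_{f_+}$ and $K_{f_-}$ associated to $\cC_0$ have pseudo-Anosov monodromies with seven and five prongs at the boundary, respectively. In their common $0$-surgery, the two dual curves are the two singular orbits of the suspension flow.
\end{remark}

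\section{Fixed-point-free monodromies}\label{sec: ffpf}

In this section we prove Theorem~\ref{thm: ffpf}. For a fibered knot $K\subset S^3$ of genus $g$ we set
\[
r(K)=\dim\HFK(K,g-1),
\]
so that $K$ is ffpf when $r(K)=1$. We write $\HF^+(S^3_0(K),s)$ for the summand in the $\mathrm{Spin}^c$ structure whose first Chern class evaluates to $2s$ on the capped fiber. By conjugation symmetry, this group depends only on $|s|$ and on the oriented manifold $S^3_0(K)$.

We need three results. The first concerns the spectral sequence from $\HFK(K)$ to $\widehat{\HF}(S^3)$, and the other two concern the symplectic Floer homology $\HF^{\mathrm{symp}}$ of a surface diffeomorphism.

\begin{thm}[{\cite[Theorem~1.3 and Remark~1.4]{BNS25}}]\label{thm: bns}
The monodromy of a fibered knot $K\subset S^3$ of genus $g\geq1$ fails to be right-veering if and only if the differential $d_1\colon\HFK(K,g)\to\HFK(K,g-1)$ is non-zero.
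\end{thm}

\begin{thm}[{\cite{LT12, KLT20}; see \cite[Section~3]{BHS25}}]\label{thm: symp}
Let $K\subset S^3$ be a fibered knot of genus $g\geq 3$, with capped monodromy $\psi$. Then $\dim\HF^+(S^3_0(K),g-2)=\dim\HF^{\mathrm{symp}}(\psi)$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.4 and Section~3]{CC09}}]\label{thm: cc}
Let $\psi$ be a pseudo-Anosov homeomorphism of a closed surface. Suppose that $\psi$ preserves none of the prongs at any of its fixed points. Then $\dim\HF^{\mathrm{symp}}(\psi)$ is the number of fixed points of $\psi$.
\end{thm}

Computations like the next one appear in \cite{BHS25, Ni22, BNS25}. We include a proof of the version we need.

\begin{lem}\label{lem: dimension}
Let $K\subset S^3$ be a fibered knot of genus $g\geq 3$. Then
\[
\dim\HF^+(S^3_0(K),g-2)=
\begin{cases}
r(K)&\text{if the monodromy of $K$ is veering,}\\
r(K)-2&\text{otherwise.}
\end{cases}
\]
\end{lem}

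\begin{proof}
Let $C$ be a reduced model for $\mathit{CFK}^\infty(K)$, and let $s=g-2>0$. By \cite[Section~4.8]{OS08}, the group $\HF^+(S^3_0(K),s)$ is the homology of the mapping cone of
\[
v_s+h_s\colon C\{\max(i,j-s)\geq 0\}\longrightarrow C\{i\geq 0\},
\]
where $v_s$ is the projection and $h_s$ has degree $-2s$. Let $v$ and $h$ be the maps induced on homology. The map $v$ is surjective, and we choose a grading-preserving linear section $\sigma$ of it. Then $v+h=v\circ(1+\sigma h)$. The map $1+\sigma h$ is invertible, because $\sigma h$ lowers the grading and the grading is bounded below. So $v+h$ is surjective, and its kernel is isomorphic to that of $v$. It follows that
\[
\HF^+(S^3_0(K),s)\cong\ker v\cong H_*\big(C\{i<0,\ j\geq g-2\}\big)
\]
as vector spaces.

The complex on the right consists of a copy of $\HFK(K,g)\cong\F$ in each of the positions $(i,j)=(-1,g-1)$ and $(-2,g-2)$, and of a copy of $\HFK(K,g-1)$ in the position $(-1,g-2)$. The first two generators have gradings differing by two, so there is no differential between them. The complex therefore has the form
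\[
\F\xrightarrow{\ \partial_1\ }\F^{\,r(K)}\xrightarrow{\ \partial_2\ }\F,
\]
where $\partial_1$ is vertical and $\partial_2$ is horizontal.

By Theorem~\ref{thm: bns}, we have $\partial_1\neq 0$ exactly when the monodromy is not right-veering. The complex of the mirror of $K$ is dual to $C$, and there is a symmetry exchanging $i$ and $j$ \cite{OS04}. So Theorem~\ref{thm: bns}, applied to the mirror, shows that $\partial_2\neq 0$ exactly when the inverse of the monodromy is not right-veering. The monodromy and its inverse cannot both be right-veering, since the monodromy is not the identity. Hence exactly one of $\partial_1,\partial_2$ is non-zero in the veering case, and both are non-zero otherwise. The homology has dimension $r(K)$ and $r(K)-2$ respectively.
\end{proof}

\begin{lem}\label{lem: rank}
Let $\cC$ be an admissible system of genus $g\geq 3$ with $\nu(\cC)>4$. Then $r(K_f)$ is the number of faces of $\cC$, for every face $f$.
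\end{lem}

\begin{proof}
By Lemma~\ref{lem: fixed} and Theorems~\ref{thm: symp} and~\ref{thm: cc}, the number of faces is the dimension of $\HF^+(S^3_0(K_f),g-2)$. The monodromy of $K_f$ is right-veering by Theorem~\ref{thm: veering}, so we conclude by Lemma~\ref{lem: dimension}.
\end{proof}

We can now construct the last examples, by adding negative Hopf bands in one of the two faces of $\cC_0$.

\begin{proof}[Proof of Theorem~\ref{thm: ffpf}]
Let $k=g-3\geq 1$, and let $J$ be the mirror of the torus knot $T_{2,2k+1}$. Its fiber $F$ is a regular neighbourhood of a chain of $2k$ curves, its monodromy $h_J$ is the product of the left-handed Dehn twists along them, and $r(J)=1$.

Let $S$ be the genus three surface carrying $\cC_0$, and let $D_\pm\subset f_\pm$ be small open discs around the vertices $v_{f_\pm}$. Replace $D_+$ with $F$, to obtain a closed surface $S'$ of genus $g$. Let $\cC'$ consist of $\cC_0$ and the chain in $F$, and consider the word $h=\tau_\cA\tau_\cB\,h_J$ on $\cC'$. The complement of $\cC'$ has two components. One is $f_-$, and the other is obtained from $f_+$ by replacing $D_+$ with the complement of the chain in $F$. By Lemma~\ref{lem: block}, the curve $b_2$ is exposed for a point in either component, and the complement becomes connected when $b_2$ is deleted. So every point of the complement is admissible.

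Let $K$ be the knot associated to $h$ and to the point $v_{f_-}$. Let $K'$ be the knot associated to $h$ and to a point on $\partial F$. By Lemma~\ref{lem: deplumb} and Proposition~\ref{prop: trace}, these are fibered knots of genus $g$ in $S^3$, and
\[
X_0(K)\cong X_0(K').
\]

The page of $K'$ is the boundary connected sum of $S\setminus D_+$ and $F$, and its monodromy restricts to the monodromies of $K_{f_+}$ and $J$ on the two summands. Hence $K'=K_{f_+}\#J$. By the K\"unneth formula \cite{OS04} and Lemma~\ref{lem: rank},
\[
r(K')=r(K_{f_+})+r(J)=3.
\]
In particular, $K'$ is not ffpf. Its monodromy sends some arc in the first summand strictly to the right, and some arc in the second summand strictly to the left, so it is not veering. Lemma~\ref{lem: dimension} now gives
\[
\dim\HF^+(S^3_0(K'),g-2)=1.
\]

The page of $K$ is the union of $P=S\setminus(D_+\cup D_-)$ and $F$. Its monodromy is equal to $h_J$ on $F$, and to a product $\theta$ of right-handed Dehn twists on $P$. By Theorem~\ref{thm: thurston} and Lemma~\ref{lem: fixed}, the map $\theta$ is freely isotopic to a pseudo-Anosov map that rotates the prongs at $\partial D_-$. Its fractional Dehn twist coefficient at $\partial D_-$ is therefore not an integer. It is non-negative by Theorem~\ref{thm: veering}, and hence positive.

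The surface $P$ is the outermost piece in the Nielsen--Thurston form of the monodromy of $K$. So this monodromy has the same positive coefficient at $\partial D_-$, and it is right-veering by Theorem~\ref{thm: veering}. Applying Lemma~\ref{lem: dimension} once more, we find
\[
r(K)=\dim\HF^+(S^3_0(K),g-2)=\dim\HF^+(S^3_0(K'),g-2)=1.
\]
Thus $K$ is ffpf, and it has the same trace as the composite knot $K'$.
\end{proof}

\begin{thebibliography}{HKM07}

\bibitem[AT16]{AT16}
Tetsuya Abe and Keiji Tagami, \emph{Fibered knots with the same $0$-surgery and the slice-ribbon conjecture}, Math. Res. Lett. \textbf{23} (2016), 303--323.

\bibitem[BHS25]{BHS25}
John~A. Baldwin, Ying Hu, and Steven Sivek, \emph{Khovanov homology and the cinquefoil}, J. Eur. Math. Soc. \textbf{27} (2025).

\bibitem[BNS25]{BNS25}
John~A. Baldwin, Yi Ni, and Steven Sivek, \emph{Floer homology and right-veering monodromy}, J. Reine Angew. Math. (2025), arXiv:2204.04093.

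\bibitem[Bra80]{Bra80}
W.~R. Brakes, \emph{Manifolds with multiple knot-surgery descriptions}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 443--448.

\bibitem[BS24]{BS24}
John~A. Baldwin and Steven Sivek, \emph{Zero-surgery characterizes infinitely many knots}, Math. Res. Lett. \textbf{31} (2024), 1639--1653.

\bibitem[BS25]{BS25}
John~A. Baldwin and Steven Sivek, \emph{L-spaces and knot traces}, arXiv:2501.00914 (2025).

\bibitem[CC09]{CC09}
Andrew Cotton-Clay, \emph{Symplectic Floer homology of area-preserving surface diffeomorphisms}, Geom. Topol. \textbf{13} (2009), 2619--2674.

\bibitem[FLP12]{FLP12}
Albert Fathi, Fran\c{c}ois Laudenbach, and Valentin Po\'enaru, \emph{Thurston's work on surfaces}, Mathematical Notes, vol.~48, Princeton University Press, 2012.

\bibitem[FM12]{FM12}
Benson Farb and Dan Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series, vol.~49, Princeton University Press, 2012.

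\bibitem[Gab87]{Gab87}
David Gabai, \emph{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem[GL89]{GL89}
Cameron~McA. Gordon and John Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem[GS99]{GS99}
Robert~E. Gompf and Andr\'as~I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics, vol.~20, American Mathematical Society, 1999.

\bibitem[Hed10]{Hed10}
Matthew Hedden, \emph{Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications \textbf{19} (2010), 617--629.

\bibitem[HKM07]{HKM07}
Ko Honda, William~H. Kazez, and Gordana Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007), 427--449.

\bibitem[KLT20]{KLT20}
\c{C}a\u{g}atay Kutluhan, Yi-Jen Lee, and Clifford~H. Taubes, \emph{$\mathrm{HF}=\mathrm{HM}$, I--V}, Geom. Topol. \textbf{24} (2020).

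\bibitem[KR13]{KR13}
William~H. Kazez and Rachel Roberts, \emph{Fractional Dehn twists in knot theory and contact topology}, Algebr. Geom. Topol. \textbf{13} (2013), 3603--3637.

\bibitem[KS26]{KS26}
Marc Kegel and Jonathan Spreer, \emph{The search for exotic knot traces}, arXiv:2603.22438 (2026).

\bibitem[Lei04]{Lei04}
Christopher~J. Leininger, \emph{On groups generated by two positive multi-twists: Teichm\"uller curves and Lehmer's number}, Geom. Topol. \textbf{8} (2004), 1301--1359.

\bibitem[LT12]{LT12}
Yi-Jen Lee and Clifford~H. Taubes, \emph{Periodic Floer homology and Seiberg--Witten--Floer cohomology}, J. Symplectic Geom. \textbf{10} (2012), 81--164.

\bibitem[MP18]{MP18}
Allison~N. Miller and Lisa Piccirillo, \emph{Knot traces and concordance}, J. Topol. \textbf{11} (2018), 201--220.

\bibitem[MS26]{MS26}
Alice Merz and Diego Santoro, \emph{Zero-surgery characterises Whitehead doubles}, arXiv:2610.10338 (2026).

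\bibitem[Ni22]{Ni22}
Yi Ni, \emph{Knot Floer homology and fixed points}, arXiv:2201.10546 (2022).

\bibitem[OS04]{OS04}
Peter Ozsv\'ath and Zolt\'an Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS08]{OS08}
Peter Ozsv\'ath and Zolt\'an Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem[Oso06]{Oso06}
John~K. Osoinach, Jr., \emph{Manifolds obtained by surgery on an infinite number of knots in $S^3$}, Topology \textbf{45} (2006), 725--733.

\bibitem[Pic20]{Pic20}
Lisa Piccirillo, \emph{The Conway knot is not slice}, Ann. of Math. (2) \textbf{191} (2020), 581--591.

\bibitem[Rud98]{Rud98}
Lee Rudolph, \emph{Quasipositive plumbing (constructions of quasipositive knots and links, V)}, Proc. Amer. Math. Soc. \textbf{126} (1998), 257--267.

\bibitem[Thu88]{Thu88}
William~P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. (N.S.) \textbf{19} (1988), 417--431.

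\bibitem[Thu98]{Thu98}
William~P. Thurston, \emph{Hyperbolic structures on $3$-manifolds, II: Surface groups and $3$-manifolds which fiber over the circle}, arXiv:math/9801045 (1998).

\end{thebibliography}

\end{document}
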